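\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.2cm,a4paper]{geometry}
\newcommand{\GEV}{\,{\rm GeV}}
\newcommand{\TEV}{\,{\rm TeV}}
\newcommand{\Lb}{\bar\Lambda}
\allowdisplaybreaks

\begin{document}

\title{\bf\Large Focus Point Gauge Mediation without a Tuned Top Yukawa Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct a focus point gauge mediation model, embedded in $SU(5)\times U(3)_H$, in which the electroweak scale is no more sensitive to the top Yukawa coupling than to the mass parameters. We first show at one loop that the sensitivity to the GUT-scale Yukawa coupling is proportional to the distance from the infrared quasi-fixed point. It exceeds 250 at the benchmark points of Fukuda, Murayama, Yanagida and Yokozaki, whose measure $\Delta=70$--$130$ omits it. In the new model the top quark mixes with one vector-like quark near $3.4\TEV$. This allows the Yukawa coupling to sit at its fixed point for large $\tan\beta$, and it also raises the Higgs boson mass to $125\GEV$. At leading order, for a $2.8\TEV$ gluino, we find $\Delta\simeq30$ with the top Yukawa coupling, the messenger couplings and all mass parameters included in the measure. The gauge couplings are held at their measured values, as in the earlier models.
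\end{abstract}

\section{Introduction}

Gauge mediation of supersymmetry (SUSY) breaking gives calculable, flavor-blind soft masses. Its weak point is electroweak symmetry breaking (EWSB). The stop mixing is small, so in the minimal SUSY standard model (MSSM) a $125\GEV$ Higgs boson needs stops of about $10\TEV$ or more~\cite{Slavich}. The fine-tuning measure $\Delta$ of Ref.~\cite{BG} is then at least 1500 in minimal gauge mediation~\cite{YY}.

A focus point~\cite{FMM} relaxes this tuning. If $SU(2)_L$ messengers outnumber colored ones in a suitable ratio, their contributions to $m_{H_u}^2$ cancel near the stop mass scale~\cite{AG,BB,BIY}. Fukuda, Murayama, Yanagida and Yokozaki~\cite{FMYY} obtained such a ratio from an adjoint messenger in product group unification (PGU)~\cite{PGU}, and found $\Delta=70$--$130$. Their stops of 3--5\,TeV are too light according to present Higgs mass calculations~\cite{Slavich}. Yanagida and Yokozaki~\cite{YY} added a singlet to raise the Higgs mass and reached $\Delta=40$--$50$. This is the best value known to us in focus point gauge mediation.

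Both results count only mass parameters. However, one of the two terms that cancel is generated by the top Yukawa coupling, so a small change of this coupling destroys the cancellation. Romanino and Strumia raised this objection to the original focus point~\cite{RS}. The usual replies are to omit the coupling from the measure~\cite{FMM} or to weight it by its experimental error~\cite{HR}.

In this paper we suppress the sensitivity dynamically. We derive upper and lower bounds on it, both proportional to the distance $\epsilon$ from the infrared quasi-fixed point~\cite{Hill}. With the MSSM top sector at large $\tan\beta$, the top mass forces $\epsilon\geq0.4$. One vector-like quark allows $\epsilon\simeq0.02$. We give a PGU messenger sector that focuses at this larger Yukawa coupling, and find $\Delta\simeq30$ over nine parameters. In the same measure the benchmark points of Ref.~\cite{FMYY} have $\Delta\gtrsim250$ and $500$, and we estimate $\Delta\gtrsim90$ for those of Ref.~\cite{YY}.

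The separate ingredients are known. Vector-like quarks raise the Higgs mass~\cite{VL}, also through mixing with the top~\cite{FG,LLW}. Nickel and Staub~\cite{NS} studied the top sector used here, and its fine-tuning in minimal gauge mediation. A top Yukawa coupling induced by TeV-scale mixing with a strongly coupled sector was used to reduce the tuning in Ref.~\cite{KT}. The quasi-fixed point was used to predict the top mass with vector-like matter in Ref.~\cite{DM}, and to lower the sensitivity to soft masses in Ref.~\cite{KobT}. What is new here is the pair of bounds, and a focus point that is stable against the Yukawa coupling.

\section{Focus point gauge mediation at the Yukawa fixed point}

Write the potential of the light Higgs doublet as $V=m_H^2|H|^2+\lambda|H|^4$, so that $v^2=-m_H^2/2\lambda$ and $m_h^2=-2m_H^2$. For large $\tan\beta$,
\begin{equation}
m_H^2=m_{H_u}^2+\Sigma+\mu^2-\frac{B^2\mu^2}{m_A^2},\qquad
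m_A^2\simeq m_{H_d}^2+\mu^2,\qquad \tan\beta\simeq\frac{m_A^2}{B\mu},
\label{eq:ewsb}
\end{equation}
where $\Sigma$ comes from the one-loop effective potential. Running parameters are evaluated at $Q_0=3\TEV$. The fine-tuning measure is
\begin{equation}
\Delta=\max_p|D_p|,\qquad D_p=\frac{1}{m_h^2}\frac{\partial m_H^2}{\partial\ln p}.
\label{eq:measure}
\end{equation}
Here $D_p=-\partial\ln v/\partial\ln p$ up to the term $\frac12\partial\ln\lambda/\partial\ln p$, which is below one. With the tree-level MSSM quartic coupling, $m_h^2$ would be replaced by $m_Z^2$ and every $D_p$ multiplied by 1.9. As inputs at $Q_0$ we use the rounded values
\begin{equation}
(g_1^2,g_2^2,g_3^2)=(0.22,\,0.40,\,1.00),\qquad y_t=0.80,
\label{eq:inputs}
\end{equation}
where $y_t$ is fixed by the top mass, and $m_h=125.1\GEV$.

\subsection{The focus point and the top Yukawa coupling}

Consider any model in which the only important Yukawa coupling between $Q_0$ and the GUT scale $M_G$ is $yH_uQ_3\bar U$. Extra gauge-charged chiral matter is allowed. Define
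\begin{equation}
\ell=\frac{\ln(Q/Q_0)}{16\pi^2},\qquad
G=\sum_ic_ig_i^2,\qquad c_i=\Bigl(\frac{13}{15},3,\frac{16}{3}\Bigr),\qquad
K(\ell)=\exp\Bigl(-2\int_0^\ell G\,d\ell'\Bigr).
\end{equation}
The messenger scale is at $\ell_M$. We take $\ell_G=0.19$, which is $M_G=3.2\times10^{16}\GEV$. The one-loop equation $dy^2/d\ell=2y^2(6y^2-G)$ is equivalent to $d(K/y^2)/d\ell=-12K$. Writing $y$ for the coupling at $Q_0$ and $y_0$ for that at $M_G$, we obtain
\begin{equation}
\frac1{y^2}=12\int_0^{\ell_G}K\,d\ell+\frac{K(\ell_G)}{y_0^2},\qquad
\epsilon\equiv\frac{\partial\ln y}{\partial\ln y_0}
=\frac{y^2K(\ell_G)}{y_0^2}=1-12y^2\int_0^{\ell_G}K\,d\ell .
\label{eq:eps}
\end{equation}
The quasi-fixed point is $\epsilon=0$.

Suppose that at $\ell_M$ the trilinear coupling $A$ vanishes and the scalar masses squared are gauge mediated and non-negative. A hat denotes a soft parameter evolved with the gauge interactions alone, and $S=m_{Q_3}^2+m_{\bar U}^2+m_{H_u}^2$. The one-loop equations can be solved in closed form~\cite{IL}. We use the following form, derived in Appendix~\ref{app:rg}:
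\begin{equation}
m_{H_u}^2=\hat m_{H_u}^2-J,\qquad
2J=\int_0^{\ell_M}w\,(\hat S+\hat A^2)\,d\ell-a^2,\qquad
a=-\int_0^{\ell_M}w\hat A\,d\ell,
\label{eq:sol}
\end{equation}
with $w=12y^2K$. The mass $\hat m_{H_u}$ equals that of the left-handed selectron. The focus point is $J\simeq\hat m_{H_u}^2$.

Only $w$ depends on $y_0$, and $\partial\ln w/\partial\ln y_0=2\epsilon$. Therefore
\begin{equation}
\frac{\partial m_{H_u}^2}{\partial\ln y_0}=-\epsilon\,(2J-a^2).
\label{eq:exact}
\end{equation}
Appendix~\ref{app:rg} also bounds $a^2$. With $\Gamma=\int_0^{\ell_M}G\,d\ell$, the result is
\begin{equation}
2\epsilon J\left[1-\frac{(1-\epsilon)\Gamma}{1+\epsilon\Gamma}\right]
\ \leq\ -\frac{\partial m_{H_u}^2}{\partial\ln y_0}\ \leq\ 2\epsilon J .
\label{eq:bound}
\end{equation}
This holds for any messenger numbers. For multi-TeV superparticles $J$ is several hundred times $m_h^2$, so a small sensitivity requires a small $\epsilon$.

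The MSSM top sector does not allow this. At five equally spaced points of $[0,\ell_G]$ the MSSM has $K=1,\ 0.559,\ 0.339,\ 0.216,\ 0.142$, so that $12\int K\,d\ell=0.935$. Extra matter raises the gauge couplings above $Q_0$ and can only lower $K$. Hence
\begin{equation}
y=y_t\quad\Longrightarrow\quad\epsilon\geq1-0.935\,y_t^2=0.40 .
\end{equation}
The points P1 and P2 of Ref.~\cite{FMYY} have $\Gamma=0.47$ and $0.68$. Their selectron masses, $2.7$ and $4.1\TEV$, give $J\simeq7$ and $16\TEV^2$. The lower bound in Eq.~(\ref{eq:bound}) increases with $\epsilon$, so
\begin{equation}
|D_{y_0}|\gtrsim250\quad({\rm P1}),\qquad |D_{y_0}|\gtrsim500\quad({\rm P2}).
\label{eq:old}
\end{equation}
Rescaling either spectrum to $10\TEV$ stops raises this to about 2000.

For the three points of Ref.~\cite{YY}, the splitting between the right-handed squarks and the lighter stop gives $J\simeq2.2$--$2.5\TEV^2$. With $\tan\beta=4$, the same bound gives $|D_{y_0}|\gtrsim90$--$100$. This last number is only an estimate, because it neglects the singlet coupling.

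\subsection{Top sector}

To separate $y$ from $y_t$, we add a pair $T+\bar U_2$, where $\bar U_2$ has the quantum numbers of $\bar U$:
\begin{equation}
W=yH_uQ_3\bar U_1+T(\mu_1\bar U_1+\mu_2\bar U_2)+\mu H_uH_d .
\label{eq:top}
\end{equation}
This form is general, since $\bar U_1$ is defined as the combination that couples to $H_uQ_3$. One combination of $\bar U_1$ and $\bar U_2$ acquires the mass $M_T=(\mu_1^2+\mu_2^2)^{1/2}$. The light and heavy states have the Yukawa couplings
\begin{equation}
y_t=y\cos\theta,\qquad y'=y\sin\theta,\qquad\tan\theta=\mu_1/\mu_2 .
\end{equation}
The top mass now fixes $\theta$, and $y$ is free to lie at its fixed point.

SUSY masses do not enter the running of $y$ or $m_{H_u}^2$, so Eqs.~(\ref{eq:eps})--(\ref{eq:bound}) apply with $\bar U=\bar U_1$. If $M_T$ is close to the stop masses, $\theta$ affects $m_H^2$ only through the finite threshold $\Sigma$. The large sensitivity is therefore not transferred from $y_0$ to $\theta$. We verify this in Sec.~\ref{sec:ft}.

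\subsection{Messenger sector}

The larger Yukawa coupling increases $J$, so the focus point needs a larger $SU(2)_L$ contribution than in Ref.~\cite{FMYY}. More doublet messengers would bring the Landau pole below $M_G$. We instead give some messengers a mass quadratic in the SUSY breaking field $Z$. Different $Z$ dependences for doublets and triplets have been used before to obtain a small $\mu$~\cite{CFS}.

The messengers are one pair in the representation of $Q$ and two pairs in that of $L$:
\begin{equation}
W=\lambda_QZ\,\Psi_Q\bar\Psi_Q+\frac{\lambda_L}{M_*}Z^2\sum_{I=1}^2\Psi_L^I\bar\Psi_L^I .
\label{eq:mess}
\end{equation}
We take their masses $M_Q$ and $M_L$ equal to $M_{\rm mess}$ at the benchmark point, but vary them independently in the measure. The beta-function coefficients, defined by $dg_i^2/d\ell=2b_ig_i^4$, are $b_i=(41/5,1,-2)$ below $M_{\rm mess}$ and $b_i'=(48/5,6,0)$ above it.

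Let $\Lambda=F_Z/Z$ and $\Lb=\Lambda/16\pi^2$. A messenger of Dynkin index $n_i$ and mass $\propto Z^p$ has $F/M=p\Lambda$. The gaugino and scalar masses at $M_{\rm mess}$ are therefore~\cite{GR}
\begin{gather}
M_i=N_ig_i^2\Lb,\qquad m^2=2\sum_iC_i\tilde N_ig_i^4\Lb^2,\nonumber\\
N_i=\sum pn_i=\Bigl(\frac{13}5,7,2\Bigr),\qquad
\tilde N_i=\sum p^2n_i=(5,11,2),
\end{gather}
where $C_i$ are the quadratic Casimirs. No continuous parameter enters $N_i$ or $\tilde N_i$.

Table~\ref{tab:focus} shows Eq.~(\ref{eq:sol}) for $y_0=2$. The integrals are given in Appendix~\ref{app:num}. The focus point lies at $M_{\rm mess}\simeq3\times10^6\GEV$, and $\epsilon$ is twenty times smaller than the MSSM top sector allows.

\begin{table}[ht]
\centering
\caption{The focus point for $y_0=2$. The last three columns are in units of $\Lb^2$.}
\label{tab:focus}
\vspace{4pt}
\begin{tabular}{cc|cc|ccc}
$\ell_M$ & $M_{\rm mess}$ [GeV] & $y^2$ & $\epsilon$ & $\hat m_{H_u}^2$ & $J$ & $m_{H_u}^2$\\ \hline
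0.040 & $1.7\times10^6$ & 1.155 & 0.020 & 3.711 & 3.540 & $+0.171$\\
0.047 & $5.0\times10^6$ & 1.143 & 0.021 & 3.898 & 3.993 & $-0.095$\\
0.050 & $8.1\times10^6$ & 1.138 & 0.021 & 3.979 & 4.179 & $-0.200$
\end{tabular}
\end{table}

\subsection{Product group unification}

We keep the GUT-breaking and doublet-triplet splitting sectors of Ref.~\cite{FMYY}. The group $SU(5)\times SU(3)_H\times U(1)_H$ is broken by $\Phi=({\bf5},\bar{\bf3})_{1}$ and $\bar\Phi$, with $\langle\Phi^i_\alpha\rangle\simeq M_G\delta^i_\alpha$. The vector-like quarks are $T=({\bf1},{\bf3})_2$ and $\bar U_2=({\bf1},\bar{\bf3})_{-2}$, and $\mu_1$ comes from the operator ${\bf10}_3\bar\Phi\bar\Phi T$. Both $\mu_1$ and $\mu_2$ break the chiral symmetry of $T$, so their smallness is technically natural.

The messengers lie in one ${\bf10}+\overline{\bf10}$ and two ${\bf5}+\bar{\bf5}$. Their $SU(2)_L$ singlets are removed by the missing-partner mechanism of Ref.~\cite{FMYY}:
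\begin{equation}
W=\Psi_5^I\bar\Phi P_D^I+\frac{\Psi_{10}\bar\Phi\bar\Phi P_U}{M_*}
+\frac{\Psi_{10}\Phi\Phi\Phi P_E}{M_*^2}+(\text{conjugate representations}).
\end{equation}
Here $P_D=({\bf1},\bar{\bf3})_1$, $P_U=({\bf1},{\bf3})_2$ and $P_E=({\bf1},{\bf1})_{-3}$, and coefficients of order one are omitted. All $\Psi$ and $P$ fields are odd under a messenger parity.

Assign the global charges $(1,-1,-2,1,1,2)$ to $(Z,\Psi_{10},\Psi_5,P_U,P_E,P_D)$, and zero to all other fields. This classical symmetry fixes the powers of $Z$ in Eq.~(\ref{eq:mess}) and forbids $P\bar P$ masses. The determinant of each heavy mass matrix is then independent of $Z$, so the heavy states do not mediate SUSY breaking at leading order.

For $M_*=5M_G$, one-loop running with the heavy thresholds gives $g_i^{-2}(M_G)=(0.87,0.69,1.15)$. The matching conditions are
\begin{equation}
g_2^{-2}=g_5^{-2},\qquad g_3^{-2}=g_5^{-2}+g_{3H}^{-2},\qquad
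g_1^{-2}=g_5^{-2}+\tfrac1{15}g_{1H}^{-2}.
\end{equation}
They have the perturbative solution $g_5^2\simeq1.45$, $g_{3H}^2\simeq2.2$ and $g_{1H}^2\simeq0.38$. The sum of squared $U(1)_H$ charges is 114, which puts its Landau pole near $6M_G$, at about the cutoff. The coefficient $g_5^2/M_G^2$ of the dimension-six proton decay operators equals that of ordinary SUSY $SU(5)$ with a gauge boson mass of $1.9\times10^{16}\GEV$.

\section{The fine-tuning and mass spectrum}

We study the benchmark point
\begin{equation}
M_{\rm mess}=5\times10^6\GEV,\qquad\Lambda=200\TEV,\qquad y_0=2,\qquad\tan\beta=10 .
\label{eq:bench}
\end{equation}
Then $\Lb^2=102.5\,m_h^2$, $y'^2=0.503$ and $\cos^2\theta=0.560$. We use one-loop running and one-loop thresholds, and neglect the bottom and tau Yukawa couplings. The numbers below follow by hand from the displayed formulae; no spectrum generator is used.

\subsection{The Higgs boson mass}

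In the threshold corrections only, we drop the trilinear and bilinear soft terms and give the four top-sector scalars the common soft mass
\begin{equation}
\tilde m^2=\tfrac12(S+A^2)=5.675\,\Lb^2=(3.02\TEV)^2 .
\end{equation}
This choice cancels the one-loop $Q_0$ dependence of $m_{H_u}^2$. Define
\begin{equation}
r=M_T^2/\tilde m^2,\qquad\psi(r)=r\ln(1+1/r),\qquad\phi(r)=\ln(1+r)+\psi(r).
\end{equation}
Appendix~\ref{app:pot} gives the threshold $\Sigma$ and the new contribution to the quartic coupling:
\begin{align}
16\pi^2\Sigma&=6\tilde m^2\Bigl[y^2\Bigl(\ln\frac{\tilde m^2}{Q_0^2}-1\Bigr)+y'^2\phi\Bigr]
-3g_2^2M_2^2\Bigl(\ln\frac{M_2^2}{Q_0^2}-1\Bigr)
-\frac35g_1^2M_1^2\Bigl(\ln\frac{M_1^2}{Q_0^2}-1\Bigr),\label{eq:Sigma}\\
\delta\lambda&=\frac{3}{16\pi^2}\,\frac{y'^4\psi+2y_t^2y'^2\phi}{r}.\label{eq:dl}
\end{align}

The measured Higgs mass corresponds to $\lambda(m_t)=0.126$~\cite{Buttazzo}. In the standard model, $d\lambda/d\ell\simeq-3.15$, $-2.40$ and $-1.90$ at $m_t$, $0.72\TEV$ and $3\TEV$, so $\lambda(Q_0)=0.082$. The tree-level SUSY value is $\frac18(g_2^2+\frac35g_1^2)\cos^22\beta=0.064$. We therefore require $\delta\lambda=0.018\pm0.004$, where the error is our allowance for the omitted thresholds and two-loop terms.

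The right-hand side of Eq.~(\ref{eq:dl}) decreases monotonically in $r$ from infinity to zero, so the solution is unique:
\begin{equation}
r=1.25\ \ (0.85\text{--}2.0),\qquad M_T=3.4\TEV\ \ (2.8\text{--}4.3\TEV).
\end{equation}
The ranges correspond to the error on $\delta\lambda$. At $r=1.25$ we have $\Sigma=-0.035\Lb^2$, and thus $m_{H_u}^2+\Sigma=-13.4\,m_h^2$. The last term of Eq.~(\ref{eq:ewsb}) has magnitude $m_A^2/\tan^2\beta=4.15\,m_h^2$. Correct EWSB then gives $\mu^2=17.0\,m_h^2$, or $\mu\simeq520\GEV$.

\subsection{The fine-tuning}\label{sec:ft}

We vary the nine parameters
\begin{equation}
p\in\{y_0,\ \mu_1,\ \mu_2,\ \mu,\ B,\ F_Z,\ Z,\ \lambda_Q,\ \lambda_L\}.
\end{equation}
The masses $\mu$, $\mu_{1,2}$ and $B$ are defined at the messenger scale. We drop terms of order one in $D_p$, such as those from the running of these masses.

For the Yukawa coupling, Eq.~(\ref{eq:exact}) with $a^2=0.093\Lb^2$ gives
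\begin{equation}
D_{y_0}=-0.0208\times7.89\times102.5=-17 .
\end{equation}

The vector-like masses enter through the product $y'^2\phi(r)$ in $\Sigma$. Using $r\phi'=\psi$, we find
\begin{align}
D_{\mu_1}&=\frac{12y'^2\tilde m^2}{16\pi^2m_h^2}\bigl[\cos^2\theta\,\ln(1+r)+\psi\bigr]=26,\nonumber\\
D_{\mu_2}&=-\frac{12y'^2\tilde m^2}{16\pi^2m_h^2}\cos^2\theta\,\ln(1+r)=-10 .
\end{align}
Differentiating Eq.~(\ref{eq:ewsb}) gives $D_\mu=26$ and $D_B=-8$.

A change of $F_Z$ rescales the gauge-mediated soft masses, including those inside the logarithms of $\Sigma$:
\begin{equation}
m_h^2D_{F_Z}=2(m_{H_u}^2+\Sigma)
+\frac{12\tilde m^2(y^2-y'^2\psi)-6g_2^2M_2^2-\frac65g_1^2M_1^2}{16\pi^2}
+\frac{2m_{H_d}^2}{\tan^2\beta}.
\end{equation}
This gives $D_{F_Z}=-26.8+21.9+8.0=3.1$.

The couplings $\lambda_Q$ and $\lambda_L$ move the messenger thresholds at fixed $\Lambda$. Appendix~\ref{app:num} gives $D_{\lambda_Q}=-19.5$ and $D_{\lambda_L}=-3.6$. Finally, $\Lambda\propto1/Z$, $M_Q\propto Z$ and $M_L\propto Z^2$, so
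\begin{equation}
D_Z=-D_{F_Z}+D_{\lambda_Q}+2D_{\lambda_L}=-30 .
\end{equation}
The GUT-scale thresholds act only through $y$ in Eq.~(\ref{eq:eps}), and give $|D_p|\lesssim2$. Collecting the results,
\begin{equation}
\boxed{\ \Delta\simeq30\ }
\end{equation}
for the point (\ref{eq:bench}). This is to be compared with Eq.~(\ref{eq:old}), which uses the same definition and the same approximation.

The value $y_0=2$ is not special. We have $|D_{y_0}|\lesssim30$ for every perturbative $y_0\geq1.5$. The stability also holds for finite changes. Sending $y_0$ from 2 to infinity in the one-loop solution shifts $m_H^2$ by only $9m_h^2$. At P1, a change of $y_0$ by 4\% produces a larger shift.

The result depends mildly on conventions. If the masses are defined at $M_G$, then $\mu(Q_0)\propto\epsilon^{1/4}$ and $\mu_1(Q_0)\propto\epsilon^{1/6}$. This adds $-(1-\epsilon)(D_\mu/2+D_{\mu_1}/3)$ to $D_{y_0}$ and gives $\Delta\simeq38$.

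If only $\{\mu,F_Z,B\}$ are varied, as in Ref.~\cite{FMYY}, the benchmark has $\Delta=26$. The sum $D_\mu+D_{F_Z}\simeq29$ is nearly independent of $\mu$, so a slightly lower messenger scale, with $\mu\simeq420\GEV$, gives $\Delta\simeq15$. In the $m_Z^2$ normalization these two values are 49 and 27, against 70--130 in Ref.~\cite{FMYY}.

Higher orders mainly displace the focus point. A 10\% correction to $J$ is compensated by a shift of about 1.8 in $\ln M_{\rm mess}$, which changes $D_{\lambda_Q}$ by about 20\%. The error on $\delta\lambda$ gives $D_{\mu_1}=22$--$32$, and even halving the required $\delta\lambda$ gives $D_{\mu_1}\simeq39$. We therefore estimate an uncertainty of 20--30\% on $\Delta$. This is an estimate, not a two-loop calculation.

\subsection{Mass spectrum}

Table~\ref{tab:mass} lists the spectrum. The gluino entry is the one-loop pole mass~\cite{MVg}, and the others are tree-level masses at $Q_0$. The higgsino is the lightest superparticle apart from the gravitino. The left-handed top mixes with the heavy quark by an angle $y'v/M_T\simeq0.04$, so its couplings change only at the per-mille level.

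\begin{table}[ht]
\centering
\caption{Mass spectrum at the point (\ref{eq:bench}), in TeV.}
\label{tab:mass}
\vspace{4pt}
\begin{tabular}{lc|lc}
\hline
gluino & 2.8 & higgsino & 0.52\\
right-handed squarks & 2.9--3.0 & bino & 0.72\\
left-handed squarks & 3.8 & wino & 3.5\\
two lighter stops & 2.5,\ 3.5 & right-handed sleptons & 0.84\\
vector-like quark & 3.4 & left-handed sleptons & 2.5\\
its scalar partners & 4--5 & $m_A$ & 2.5\\
\hline
\end{tabular}
\end{table}

For equal squark and gluino masses, ATLAS finds a lower limit of $3.0\TEV$ in a simplified model with a massless neutralino~\cite{ATLAS}. Our point has heavier left-handed squarks and cascade decays, and we have not recast the search. Raising all masses by 10\% puts the gluino and all light-flavor squarks above $3.0\TEV$ and gives $\Delta\simeq36$.

\section{Conclusion and discussion}

The sensitivity of a gauge-mediated focus point to the top Yukawa coupling is set by the product $\epsilon J$. With the MSSM top sector, the top mass keeps $\epsilon$ large whatever the messenger numbers. One vector-like quark removes this obstruction and also supplies the missing Higgs quartic coupling. The resulting model has $\Delta\simeq30$ at leading order, with the top Yukawa coupling and the messenger scale included. In this measure it improves on the benchmark points of Ref.~\cite{FMYY} by an order of magnitude, and by a factor of about 60 at equal Higgs boson mass. The estimated gain over Ref.~\cite{YY} is a factor of three.

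Several limitations remain. The gauge couplings are not varied. The colored contribution to $J$ scales as $g_3^4$, so including $g_3$ would give a sensitivity of order $10^3$, as it would in Ref.~\cite{FMYY}. The messenger content is discrete, but it is less economical than a single adjoint. The hypercolor couplings are not much larger than $g_5$, so the near meeting of the MSSM gauge couplings is not explained.

We have also not explained why $\mu$, $\mu_1$ and $\mu_2$ lie near the soft masses. The benchmark needs $B\neq0$ at the messenger scale, and we have assumed it to be real. The gravitino cosmology of Ref.~\cite{FMYY} has not been reanalyzed for the new messengers.

The mechanism can be tested. It predicts a singlet vector-like top quark of about 3--4\,TeV, whose coupling to the Higgs boson is fixed by $y_t^2+y'^2\simeq1.15$ to be $y'\simeq0.7$. It also requires a higgsino near $500\GEV$, and a gluino and squarks close to the present limits.

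\appendix

\section{The one-loop solution and the bounds}\label{app:rg}

The hypercharge trace of the scalar masses vanishes in gauge mediation. In this appendix $y(\ell)$, $J(\ell)=\hat m_{H_u}^2-m_{H_u}^2$ and $a(\ell)=A-\hat A$ are running quantities. The Yukawa terms shift $m_{H_u}^2$, $m_{\bar U}^2$ and $m_{Q_3}^2$ in the ratio $3:2:1$, so $S=\hat S-2J$. The one-loop equations~\cite{MV} are
\begin{equation}
\frac{da}{d\ell}=12y^2A,\qquad\frac{dJ}{d\ell}=-6y^2(\hat S-2J+A^2),\qquad a(\ell_M)=J(\ell_M)=0 .
\end{equation}
Let $w=12y^2(0)K$ and $P(\ell)=y^2(0)K(\ell)/y^2(\ell)$. Then $P(0)=1$, $P(\ell_G)=\epsilon$ and $dP/d\ell=-w=-12y^2P$. It follows that
\begin{align}
\frac{d(Pa)}{d\ell}&=w(A-a)=w\hat A,\nonumber\\
\frac{d[P(2J+a^2)]}{d\ell}&=-w(\hat S+A^2-2aA+a^2)=-w(\hat S+\hat A^2).
\end{align}
Integrating from 0 to $\ell_M$ gives Eq.~(\ref{eq:sol}).

The hatted quantities are
\begin{equation}
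\hat A(\ell)=-2\int_\ell^{\ell_M}\sum_ic_ig_i^2M_i\,d\ell',\qquad
\hat S(\ell)=\hat S(\ell_M)+4\int_\ell^{\ell_M}\sum_ic_ig_i^2M_i^2\,d\ell'.
\end{equation}
Since $\hat S(\ell_M)\geq0$, the Cauchy--Schwarz inequality gives $\hat A^2\leq\Gamma\hat S$. Also $\int_0^{\ell_M}w\,d\ell=1-P(\ell_M)\leq1-\epsilon$. A second use of the inequality gives, at $\ell=0$,
\begin{equation}
a^2\leq(1-\epsilon)\int_0^{\ell_M}w\hat A^2\,d\ell\leq\frac{(1-\epsilon)\Gamma}{1+\Gamma}\,(2J+a^2).
\end{equation}
Hence $0\leq a^2\leq2J(1-\epsilon)\Gamma/(1+\epsilon\Gamma)$. Inserting this in Eq.~(\ref{eq:exact}) proves Eq.~(\ref{eq:bound}).

As a check, a common shift of $m_{H_u}^2$ and $m_{H_d}^2$ at $\ell_M$ changes the low-energy $m_{H_u}^2$ with coefficient $[1+P(\ell_M)]/2$. In the MSSM our inputs give $0.803$ for $M_{\rm mess}=10^9\GEV$ and $0.765$ for $10^{11}\GEV$. The numerical coefficients in Ref.~\cite{FMYY}, evaluated at $4\TEV$, give $0.801$ and $0.760$.

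\section{Soft masses and messenger thresholds}\label{app:num}

We set $\Lb=1$ and denote couplings at $\ell_M$ by a bar. Below $\ell_M$,
\begin{gather}
g_i^{-2}(\ell)=g_i^{-2}(0)-2b_i\ell,\qquad
\sigma_i=\tilde N_i\bar g_i^4+\frac{N_i^2}{b_i}(\bar g_i^4-g_i^4),\nonumber\\
\hat m^2=2\sum_iC_i\sigma_i,\qquad\hat S=\sum_ic_i\sigma_i,\qquad
|\hat A|=\sum_i\frac{c_iN_i}{b_i}(\bar g_i^2-g_i^2).
\end{gather}
The kernel below and above $\ell_M$ is
\begin{align}
K(\ell)&=(1+4\ell)^{-8/3}(1-0.8\ell)^3(1-3.608\ell)^{13/123},\nonumber\\
K(\ell_M+x)&=K(\ell_M)\,e^{-32\bar g_3^2x/3}\,(1-12\bar g_2^2x)^{1/2}\,(1-19.2\bar g_1^2x)^{13/144}.
\end{align}
For $\ell_M=0.047$ we have $\bar g_i^2=(0.2649,\,0.4156,\,0.8418)$ and
\begin{center}
\begin{tabular}{c|cccccc}
$\ell$ & $K$ & $\sigma_1$ & $\sigma_2$ & $\sigma_3$ & $\hat S$ & $|\hat A|$\\ \hline
0 & 1 & 0.3689 & 2.5246 & 2.0000 & 18.560 & 1.1845\\
0.0235 & 0.7365 & 0.3612 & 2.2215 & 1.6711 & 15.890 & 0.5597\\
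0.0470 & 0.5521 & 0.3509 & 1.9002 & 1.4171 & 13.563 & 0
\end{tabular}
\end{center}
At four further equally spaced points up to $\ell_G$, $K=0.3565,\ 0.2237,\ 0.1339,\ 0.0728$. Simpson's rule is accurate to about $0.1\%$ for these integrands, and gives
\begin{equation}
12\int_0^{\ell_G}K=0.4228+0.4339,\qquad
12\int_0^{\ell_M}K(\hat S+\hat A^2)=7.067,\qquad
12\int_0^{\ell_M}K|\hat A|=0.2663 .
\end{equation}
Thus $y^2=1.143$, $\epsilon=0.0208$, $|a|=0.304$, $J=3.993$, $|A|=0.880$ and $\bar P\equiv P(\ell_M)=0.517$. The other rows of Table~\ref{tab:focus} follow in the same way.

Now raise the threshold of a subset $X$ of the messengers by $d\ell$, keeping $\Lambda$, $y_0$ and the gauge couplings at $Q_0$ fixed. Let $X$ have indices $n_i^X$, $N_i^X$ and $\tilde N_i^X$, and let a dot denote the change per unit $d\ell$. Below $\ell_M$, the quantities $\sigma_i$ and $|\hat A|$ shift by the constants
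\begin{equation}
\dot\sigma_i=4\bigl[(b_i'-n_i^X)\tilde N_i^X+(N_i^X)^2\bigr]\bar g_i^6,\qquad
\dot A=2\sum_ic_iN_i^X\bar g_i^4 .
\end{equation}
Above $\ell_M$ we have $\dot K/K=4\sum_ic_in_i^X\int_{\ell_M}^\ell g_i^4\,d\ell'$, which determines $\dot y$ through Eq.~(\ref{eq:eps}). Including the extra interval of integration in Eq.~(\ref{eq:sol}), we find
\begin{equation}
\dot m_{H_u}^2=\sum_i\Bigl[2C_i^{H}-\frac{c_i}2(1-\bar P)\Bigr]\dot\sigma_i
-\frac{w(\ell_M)}2\sum_ic_i\tilde N_i^X\bar g_i^4
-|a|\bar P\dot A-(2J-a^2)\frac{\dot y}{y},
\end{equation}
where $2C_i^H=(3/10,3/2,0)$. The four terms are
\begin{align}
X=\text{all messengers}:&\quad13.7-51.4-3.6+5.6\simeq-35.6&&(\dot y/y=-0.711),\nonumber\\
X=\Psi_L:&\quad11.0-16.8-0.7+1.0\simeq-5.5&&(\dot y/y=-0.122).
\end{align}
The first line agrees with the slope between the last two rows of Table~\ref{tab:focus}. Multiplying by $102.5/16\pi^2$ gives $D_{\lambda_Q}+D_{\lambda_L}=-23.1$ and $D_{\lambda_L}=-3.6$. These derivatives are taken on the side $M_L\geq M_Q$. On the other side each differs by less than one.

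\section{The one-loop effective potential}\label{app:pot}

In a background $h=|H_u^0|$, the fermion masses of Eq.~(\ref{eq:top}) satisfy $m_t^2m_T^2=y_t^2h^2M_T^2$ and $m_t^2+m_T^2=M_T^2+y^2h^2$. To order $h^4$,
\begin{equation}
m_t^2=y_t^2h^2-\frac{y_t^2y'^2h^4}{M_T^2},\qquad
m_T^2=M_T^2+y'^2h^2+\frac{y_t^2y'^2h^4}{M_T^2}.
\end{equation}
The light top loop belongs to the standard model. With $f(x)=x^2[\ln(x/Q_0^2)-\frac32]$, the heavy states contribute
\begin{equation}
\delta V=\frac3{16\pi^2}\bigl[f(m_t^2+\tilde m^2)+f(m_T^2+\tilde m^2)-f(m_T^2)\bigr].
\end{equation}
We expand in $h$, using $f''(x)=2\ln(x/Q_0^2)$ and
\begin{equation}
f'(M_T^2+\tilde m^2)-f'(M_T^2)-f'(\tilde m^2)=2\tilde m^2\phi(r).
\end{equation}
The coefficient of $h^2$ is the first term of Eq.~(\ref{eq:Sigma}). The other two terms are the standard wino and bino loops, with $\mu$ neglected.

The coefficient of $h^4$ is Eq.~(\ref{eq:dl}) plus the usual stop logarithm $(3y_t^4/16\pi^2)\ln(\tilde m^2/Q_0^2)$, which is $10^{-4}$ here. More complete Higgs mass calculations for this top sector are given in Refs.~\cite{LLW,NS}.

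\begin{thebibliography}{99}
\bibitem{Slavich} P.~Slavich, S.~Heinemeyer (eds.) et al., arXiv:2012.15629.
\bibitem{BG} J.~R.~Ellis, K.~Enqvist, D.~V.~Nanopoulos and F.~Zwirner, Mod.\ Phys.\ Lett.\ A {\bf1} (1986) 57; R.~Barbieri and G.~F.~Giudice, Nucl.\ Phys.\ B {\bf306} (1988) 63.
\bibitem{YY} T.~T.~Yanagida and N.~Yokozaki, arXiv:1809.00787.
\bibitem{FMM} J.~L.~Feng, K.~T.~Matchev and T.~Moroi, hep-ph/9908309; hep-ph/9909334.
\bibitem{AG} K.~Agashe and M.~Graesser, hep-ph/9704206; K.~Agashe, hep-ph/9910497.
\bibitem{BB} F.~Br\"ummer and W.~Buchm\"uller, arXiv:1201.4338.
\bibitem{BIY} F.~Br\"ummer, M.~Ibe and T.~T.~Yanagida, arXiv:1303.1622.
\bibitem{FMYY} H.~Fukuda, H.~Murayama, T.~T.~Yanagida and N.~Yokozaki, Phys.\ Rev.\ D {\bf92} (2015) 055032, arXiv:1508.00445.
\bibitem{PGU} T.~Yanagida, hep-ph/9409329; K.~I.~Izawa and T.~Yanagida, hep-ph/9703350.
\bibitem{RS} A.~Romanino and A.~Strumia, hep-ph/9912301.
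\bibitem{HR} D.~Horton and G.~G.~Ross, arXiv:0908.0857.
\bibitem{Hill} B.~Pendleton and G.~G.~Ross, Phys.\ Lett.\ B {\bf98} (1981) 291; C.~T.~Hill, Phys.\ Rev.\ D {\bf24} (1981) 691.
\bibitem{VL} T.~Moroi and Y.~Okada, Phys.\ Lett.\ B {\bf295} (1992) 73; S.~P.~Martin, arXiv:0910.2732.
\bibitem{FG} C.~Faroughy and K.~Grizzard, arXiv:1405.4116.
\bibitem{LLW} Z.~Lalak, M.~Lewicki and J.~D.~Wells, arXiv:1502.05702.
\bibitem{NS} K.~Nickel and F.~Staub, arXiv:1505.06077.
\bibitem{KT} T.~Kobayashi, H.~Nakano and H.~Terao, hep-ph/0502006; T.~Kobayashi, H.~Terao and A.~Tsuchiya, hep-ph/0604091.
\bibitem{DM} R.~Derm\'\i\v sek and N.~McGinnis, arXiv:1712.03527.
\bibitem{KobT} A.~Kobakhidze and M.~Talia, arXiv:1806.08502.
\bibitem{IL} L.~E.~Ib\'a\~nez and C.~L\'opez, Nucl.\ Phys.\ B {\bf233} (1984) 511; M.~Carena, M.~Olechowski, S.~Pokorski and C.~E.~M.~Wagner, Nucl.\ Phys.\ B {\bf419} (1994) 213.
\bibitem{CFS} C.~Cheung, A.~L.~Fitzpatrick and D.~Shih, arXiv:0710.3585.
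\bibitem{GR} G.~F.~Giudice and R.~Rattazzi, hep-ph/9706540.
\bibitem{Buttazzo} D.~Buttazzo et al., arXiv:1307.3536.
\bibitem{MVg} S.~P.~Martin and M.~T.~Vaughn, hep-ph/9308222.
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2010.14293.
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, hep-ph/9311340.
\end{thebibliography}

\end{document}
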